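\documentclass[10pt,a4paper,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\tX}{\widetilde{X}}
\newcommand*{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Sharp Stability of Spherical Caps under the Volume-Preserving Mean Curvature Flow with Line Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which spherical caps are stable under the volume-preserving mean curvature flow with line tension, in every dimension and including the borderline case. In $\R^3$ our criterion replaces a condition of Abels, Garcke and M\"uller, which turns out to be neither necessary nor sufficient. We also show that caps are the only connected embedded equilibria. For partial wetting in $\R^3$, every unstable cap has arbitrarily small perturbations for which the flow breaks down in finite time.
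\end{abstract}

{\small \textbf{Keywords:} mean curvature flow, line tension, dynamic boundary conditions, spherical caps, instability, moving planes

\textbf{AMS subject classifications:} 53E10, 35K55, 35B35, 35B44, 53C24}

\section{Introduction}

The volume-preserving mean curvature flow (MCF) is the simplest motion by which an interface reduces its area while enclosing a fixed amount of material. Huisken \cite{Hui87} proved that it takes closed convex hypersurfaces to spheres, and Escher and Simonett \cite{ES98} did the same for small perturbations of spheres. For surfaces that meet a wall at a prescribed angle, convergence is known in rotationally symmetric situations by work of Athanassenas \cite{Ath97} and in convex ones by work of Sinestrari and Weng \cite{SW24}.

Here we study a drop on the wall $\R^n\times\{0\}\subseteq\R^{n+1}$, $n\ge2$, whose contact line carries energy of its own. If $\Gamma$ is the free surface and $D$ the wetted region, the total energy is
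\[
\cF(\Gamma):=|\Gamma|-a|D|+b|\pa D|,
\]
where $|\cdot|$ is the Hausdorff measure of the appropriate dimension, $a\in\R$ is the wetting coefficient and $b>0$ is the line tension. In the gradient flow of $\cF$ at fixed volume, $\Gamma$ moves by the volume-preserving MCF. The contact line moves by a curvature flow within the wall, forced by the contact angle $\gamma$.

For $n=2$, Abels, Garcke and M\"uller established the local well-posedness of this flow \cite{AGM16} and analysed it near stationary spherical caps \cite{AGM15}. The latter paper is the closest to ours, and we know of no later stability result for the flow. Its main result (Theorem 5.14; we always refer to the arXiv version) asserts that a stationary cap with contact radius $r$ is stable if
\begin{equation}\label{eq:AGM}
b>\tfrac13\, r\sin\gamma\cos\gamma .
\end{equation}
More is known about the static problem in $\R^3$. Widom \cite{Wid95} compared the energies of caps of equal volume and found a stable and an unstable branch. Guzzardi, Rosso and Virga \cite{GRV06} confirmed his findings by a second variation analysis, Negri and Rosso \cite{NR09} used symmetrization, and Koiso and Palmer \cite{KP12} treated anisotropic energies.

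Our main result, Theorem \ref{thm:Main}, says that a stationary cap is stable for the nonlinear flow \emph{if and only if}
\begin{equation}\label{eq:Criterion}
a<\Phi_n(\gamma),
\end{equation}
where $\Phi_n$ is the explicit function in \eqref{eq:Phi}. In this case nearby solutions converge exponentially fast to a cap. For $n=2$ the criterion reads
\begin{equation}\label{eq:Criterion2}
b<r\sin^2\gamma\,(2+\cos\gamma),
\end{equation}
which is the energetic threshold between Widom's two branches. Thus \eqref{eq:AGM} is not needed, and we cover the drops with acute angle and small line tension which it excludes. Nor does \eqref{eq:AGM} imply stability: it holds for all stationary hemispheres, and these are unstable for $a\ge2$. So the theorem corrects \cite[Theorem 5.14]{AGM15} as well as extending it, see Remark \ref{rem:Comparison}.

Two further results are not restricted to a neighbourhood of a cap. Theorem \ref{thm:Equilibria} shows that every connected embedded equilibrium is a spherical cap, which was left open in \cite[Remark 5.10]{AGM15}. Theorem \ref{thm:Large} concerns the range $-1<a\le1$ and drops with less energy than the unstable cap of the same volume. Those that wet more area than this cap converge to the stable cap unless they degenerate. In $\R^3$, those that wet less area and have a connected contact line break down in finite time. No symmetry or convexity is assumed.

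Section \ref{sec:Caps} introduces the flow and collects the facts about caps that we need, and Section \ref{sec:Equilibria} classifies the equilibria. As in \cite{AGM15}, stability is deduced from the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ09}. We set it up in Section \ref{sec:GPLS} and supply the required maximal regularity in Section \ref{sec:MaxReg}. In Section \ref{sec:Application} we check its hypotheses by splitting the second variation of $\cF$ into three explicit parts. There we also prove instability, by an energy argument that needs no unstable eigenvalue. Section \ref{sec:Large} deals with large perturbations.

\section{Spherical Caps}\label{sec:Caps}

Throughout, $n\ge2$, $b>0$, $n+2<p<\infty$ and $\Omega:=\{x\in\R^{n+1}\mid x_{n+1}>0\}$. A \emph{drop} is a compact, connected, embedded $C^1$-hypersurface $\Gamma\subseteq\overline\Omega$ that meets $\pa\Omega$ transversally and satisfies $\emptyset\ne\pa\Gamma=\Gamma\cap\pa\Omega$. It encloses a bounded open set $E\subseteq\Omega$ and wets a relatively open set $D\subseteq\pa\Omega$ with $\pa D=\pa\Gamma$. Let $\nu$ be the exterior normal of $\Gamma$, $\mu$ its outer conormal and $\nu_D$ the outer normal of $\pa D$ in $\pa\Omega$. The contact angle $\gamma\in(0,\pi)$ is given by
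\[
\nu=\sin\gamma\,\nu_D+\cos\gamma\,e_{n+1},\qquad \mu=\cos\gamma\,\nu_D-\sin\gamma\,e_{n+1}.
\]
If $\Gamma$ and $\pa\Gamma$ are of class $W^2_p$, we put $H:=\dv_\Gamma\nu$ and $\varkappa:=\dv_{\pa D}\nu_D$, so that both are positive on spheres. A bar over a function denotes its mean value on $\Gamma$. With
\[
V:=\overline H-H,\qquad v:=a-b\varkappa-\cos\gamma,\qquad \cD:=\int_\Gamma V^2+\int_{\pa\Gamma}v^2,
\]
the flow prescribes the normal velocities of $\Gamma$ and $\pa D$ as
\begin{equation}\label{eq:Flow}
V_\Gamma=V,\qquad v_{\pa D}=v .
\end{equation}
For $n=2$ this is the flow of \cite{AGM15}, where the curvatures have the opposite sign and the angle $\alpha=\pi-\gamma$ is used.

A \emph{solution} is a family of drops, continuous in $C^1$, that satisfies \eqref{eq:Flow} and has the following regularity: locally in space and time, $\Gamma(t)$ and $\pa\Gamma(t)$ are graphs of functions in $W^1_p(L_p)\cap L_p(W^2_p)$. Such functions have continuous spatial gradients, so by the chain rule the class does not depend on the choice of smooth coordinates. The first variation formulas
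\begin{equation}\label{eq:FirstVar}
\frac{d}{dt}|E|=\int_\Gamma V_\Gamma,\qquad \frac{d}{dt}\cF=\int_\Gamma HV_\Gamma-\int_{\pa\Gamma}v\,v_{\pa D}
\end{equation}
extend to this class by approximation. Hence solutions preserve the volume $M:=|E|$ and satisfy
\begin{equation}\label{eq:Dissipation}
\cF(\Gamma(t))+\int_0^t\cD\,dt'=\cF(\Gamma(0)).
\end{equation}

We also need the divergence theorem
\begin{equation}\label{eq:Div}
\int_\Gamma\dv_\Gamma Y=\int_\Gamma H\,Y\cdot\nu+\int_{\pa\Gamma}Y\cdot\mu
\end{equation}
for $Y=e_{n+1}$ and $Y=x$, with any origin in $\pa\Omega$. We have $\int_\Gamma\nu_{n+1}=|D|$, $\int_\Gamma x\cdot\nu=(n+1)M$, $\int_{\pa D}x\cdot\nu_D=n|D|$ and $\int_{\pa D}\varkappa\,x\cdot\nu_D=(n-1)|\pa D|$. Therefore
\begin{align}
\int_{\pa\Gamma}\sin\gamma&=\overline H|D|-\int_\Gamma V\nu_{n+1},\label{eq:Balance}\\
(n+1)M\overline H&=n|\Gamma|-na|D|+(n-1)b|\pa D|+\int_\Gamma V\,x\cdot\nu+\int_{\pa\Gamma}v\,x\cdot\nu_D.\label{eq:Minkowski}
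\end{align}

Consider now the spherical cap with contact radius $r$ and contact angle $\gamma$, and abbreviate $s:=\sin\gamma$, $c:=\cos\gamma$. Its radius is $R=r/s$ and its center is at height $-rc/s$. We parametrize it by its normal $\nu=(\omega\sin\theta,\cos\theta)$, where $\omega\in S^{n-1}$ and $0\le\theta\le\gamma$. It is a stationary spherical cap (SSC) exactly if
\begin{equation}\label{eq:Young}
\cos\gamma=a-\frac{(n-1)b}{r}.
\end{equation}
In particular SSCs exist only for $a>-1$. We define
\begin{equation}\label{eq:Phi}
\begin{gathered}
\bar c:=\overline{\cos\theta}=\frac{\sin^n\gamma}{n\int_0^\gamma\sin^{n-1}\theta\,d\theta},\qquad d:=\bar c-c>0,\\
m:=\frac{1-c\bar c}{d}=\frac{s^2}{d}-c>0,\qquad \Phi_n(\gamma):=c+ms^2 .
\end{gathered}
\end{equation}
For $n=2$ one finds $\bar c=(1+c)/2$ and $m=2+c$, so that \eqref{eq:Young} turns \eqref{eq:Criterion} into \eqref{eq:Criterion2}.

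\begin{lemma}\label{lem:Phi}
There is $\gamma_n\in(0,\pi)$ such that $\Phi_n$ increases strictly on $(0,\gamma_n]$ and decreases strictly on $[\gamma_n,\pi)$. Moreover, $\Phi_n(0+)=1$ and $\Phi_n(\pi-)=-1$.
\end{lemma}
\begin{proof}
We have $d=\gamma^2/(n+2)+O(\gamma^4)$ as $\gamma\to0$ and $\bar c\to0$ as $\gamma\to\pi$. Hence $m(0+)=n+1$ and $m(\pi-)=1$, which gives the limits. The identities $s\bar c'=-n\bar cd$, $m^2-1=s^2(1-\bar c^2)/d^2$ and $1+cm=s^2\bar c/d$ yield
\[
k:=sm'=-\frac{s^2(1-\bar c^2)}{d^2}+\frac{ns^2\bar c}{d}=n+1+ncm-m^2 .
\]
Thus $k(0+)=0$ and $k'=(nc-2m)k/s-nsm$. In particular $k'<0$ at every zero of $k$. If $k(\gamma_0)\ge0$ for some $\gamma_0$, it follows that $k>0$ on $(0,\gamma_0)$. But then $k$ is positive and decreasing near $0$, where $nc-2m<0$, and this contradicts $k(0+)=0$. So $m$ is strictly decreasing.

Next, $\Phi_n'=s\psi$ with the analytic function $\psi:=n+(n+2)cm-m^2$. Its limits are $\psi(0+)=2n+1$ and $\psi(\pi-)=-3$. At a zero of $\psi$ we insert $(n+2)cm=m^2-n$ and $sm'=1-2cm$ into $s\psi'=-(n+2)(1-c^2)m+((n+2)c-2m)sm'$ and obtain
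\[
(n+2)ms\,\psi'=P(m^2),\qquad P(y):=3y^2-(n+1)(n+6)y-2n(n+1).
\]
Let $\gamma_n:=\inf\{\psi<0\}$. Then $\psi(\gamma_n)=0$ and $\psi'(\gamma_n)\le0$. Since $P$ is convex and $P(0)<0$, we get $P<0$ on $[0,m(\gamma_n)^2)$. As $m$ decreases, $\psi'<0$ at any zero beyond $\gamma_n$. Hence $\psi$ cannot return to zero once it is negative, and the claim follows.
\end{proof}

If we vary $r$ or $\gamma$ at unit speed, keeping the other parameter and the axis fixed, the cap moves with normal velocity
\begin{equation}\label{eq:CapVelocities}
\phi_r=\frac{1-c\cos\theta}{s}\quad\text{or}\quad\phi_\gamma=\frac{r(\cos\theta-c)}{s^2},\qquad\text{where}\quad \overline{\phi_r}=\frac{md}{s},\quad\overline{\phi_\gamma}=\frac{rd}{s^2}.
\end{equation}
Fix $M>0$. For given $r$ the volume increases from $0$ to $\infty$ with $\gamma$. So there is exactly one cap $C_r$ around the $x_{n+1}$-axis with contact radius $r$ and volume $M$. Its angle $\gamma_M(r)$ is analytic in $r$ and decreases from $\pi$ to $0$, with $r\gamma_M'=-ms$ by \eqref{eq:CapVelocities}. Let $f(r):=\cF(C_r)$ and let $\omega_n$ be the volume of the unit ball in $\R^n$. By \eqref{eq:FirstVar},
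\begin{equation}\label{eq:Eta}
\begin{gathered}
f'(r)=n\omega_nr^{n-2}\eta(r),\qquad \eta(r):=(n-1)b-r\bigl(a-\cos\gamma_M(r)\bigr),\\
\eta'(r)=\Phi_n(\gamma_M(r))-a .
\end{gathered}
\end{equation}
The SSCs of volume $M$ correspond to the zeros of $\eta$. These are isolated, because $\eta$ is analytic and not constant.

\begin{lemma}\label{lem:Reduced}
(i) At most one of the caps $C_r$ is an SSC satisfying \eqref{eq:Criterion}.\\
(ii) If $C_{r}$ is an SSC violating \eqref{eq:Criterion}, then $r$ is not a local minimum of $f$.\\
(iii) Let $-1<a\le1$ and suppose that there is an SSC of volume $M$. Then $\eta$ has one or two zeros $r_-\le r_+$. It is negative between them, positive outside $[r_-,r_+]$ and strictly decreasing on $(0,r_-]$. The cap $C_{r_-}$ violates \eqref{eq:Criterion}, and $C_{r_+}$ satisfies it if $r_-<r_+$.
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:Phi} the set $\{\eta'>0\}$ is an interval, so it contains at most one zero of $\eta$.

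(ii) At a local minimum of $f$, the leading Taylor term of $\eta$ has odd order and a positive coefficient. Hence $\eta'\ge0$ nearby, that is, $\Phi_n\ge a\ge\Phi_n(\gamma_M(r))$ near $\gamma_M(r)$. But $\Phi_n$ has no local minimum by Lemma \ref{lem:Phi}.

(iii) By Lemma \ref{lem:Phi}, $\eta'$ has exactly one zero, where it changes from negative to positive. Clearly $\eta(0+)>0$. The cap $C_r$ encloses a cone of volume $\omega_nr^{n+1}\tan(\gamma_M/2)/(n+1)$. So $r(1-\cos\gamma_M)\to0$ as $r\to\infty$, and $\eta>0$ for large $r$. All assertions follow.
\end{proof}

To describe the drops near an SSC $\Gamma^*$ we fix a smooth map $\Psi\colon\Gamma^*\times(-w_0,w_0)\to\R^{n+1}$ with
\[
\Psi(q,0)=q,\qquad \pa_w\Psi(q,0)\cdot\nu(q)=1,\qquad \Psi(q,w)\in\pa\Omega\ \text{ for } q\in\pa\Gamma^*.
\]
The coordinates of Vogel \cite{Vog00} used in \cite{AGM15} are of this type. Another example is $\Psi(q,w)=(1+w/(q\cdot\nu))q$, with the origin at the center of the wetted ball. If $\rho$ is small in $C^1(\Gamma^*)$, then $\Gamma_\rho:=\{\Psi(q,\rho(q))\mid q\in\Gamma^*\}$ is a drop, and \eqref{eq:Flow} becomes
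\begin{equation}\label{eq:RhoFlow}
\pa_t\rho=\frac{V}{\nu\cdot\pa_w\Psi}\quad\text{in }\Gamma^*,\qquad\qquad \pa_t\rho=\frac{v}{\nu_D\cdot\pa_w\Psi}\quad\text{on }\pa\Gamma^*.
\end{equation}
In connection with $\Gamma^*$, the letters $r,R,s,c,d,m$ denote its parameters. We write $\nabla,\Delta$ for the operators on $\Gamma^*$ and $\nabla_\pa,\Delta_\pa$ for those on $\pa\Gamma^*$, and we set $\cL:=\Delta+n/R^2$.

\begin{lemma}\label{lem:Linearization}
The linearization of \eqref{eq:RhoFlow} at $\rho=0$ is $\pa_tu+A_0u=0$, where the interior and boundary components of $A_0$ are
\begin{equation}\label{eq:A0}
A_0u=\begin{pmatrix}-\cL u+\overline{\cL u}\\[1mm] s^2\pa_\mu u-\frac{sc}{R}u-b\bigl(\Delta_\pa u+\frac{n-1}{r^2}u\bigr)\end{pmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
At $\rho=0$ the numerators in \eqref{eq:RhoFlow} vanish and the denominators are $1$ and $1/s$. The field $Y=u\,\pa_w\Psi(\cdot,0)$ moves $\Gamma^*$ with normal velocity $u$ and its boundary with normal velocity $u/s$. Since $H$ and $\varkappa$ are constant, their variations are
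\[
\delta H=-\cL u,\qquad\delta\overline H=-\overline{\cL u},\qquad\delta\varkappa=-\frac1s\Bigl(\Delta_\pa u+\frac{n-1}{r^2}u\Bigr).
\]
Moreover $\delta\nu=-\nabla u+Y^\top/R$. On $\pa\Gamma^*$ the field $Y$ is horizontal, so its tangential part satisfies $Y^\top\cdot e_{n+1}=-cu$. Hence $\delta\cos\gamma=\delta\nu\cdot e_{n+1}=s\,\pa_\mu u-cu/R$, and \eqref{eq:A0} follows.
\end{proof}

\section{Equilibria}\label{sec:Equilibria}

We classify the equilibria by the reflection method of Alexandrov \cite{Ale62}, which Wente \cite{Wen80} applied to drops with a constant contact angle. For graphs, boundary data that depend monotonically on the curvature of the boundary already occur in the work of Serrin \cite{Ser71}. We adapt his idea to drops, which may overhang, and use the following case of his corner lemma.

\begin{lemma}[{\cite[Lemma 2]{Ser71}}]\label{lem:Serrin}
Let $G=\{y\in\R^n\mid |y|<\varepsilon,\ y_1>0,\ y_n>0\}$ and let $0\le w\in C^2(\overline G)$ solve $a_{ij}w_{ij}+b_iw_i=0$. Assume that the coefficients are bounded, that $(a_{ij})$ is uniformly positive definite and that $|a_{1j}|\le Cy_1$ for $j\ne1$. If $w$, $\nabla w$ and $\nabla^2w$ vanish at $0$, then $w\equiv0$.
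\end{lemma}

Near $q\in\pa\Gamma$ we use Cartesian coordinates $(y,z,\xi)$ centered at $q$, where $y\in\R^{n-1}$ is tangential to $\pa D$, $z=x_{n+1}$, and $\xi$ points along $\nu_D(q)$. By transversality, $E$ is locally of the form $\{z>0,\ \xi<u(y,z)\}$ with $\nabla_yu(0)=0$. The drop is stationary if, for some constant $H$,
\begin{align}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}+H&=0&&\text{for }z>0,\label{eq:Stat1}\\
b\dv_y\frac{\nabla_yu}{\sqrt{1+|\nabla_yu|^2}}+\frac{u_z}{\sqrt{1+|\nabla u|^2}}+a&=0&&\text{for }z=0\label{eq:Stat2}
\end{align}
in all such charts, and \eqref{eq:Stat1} holds for graphs over the tangent planes at interior points. These equations make sense weakly for drops of class $C^1$.

\begin{thm}[Classification of equilibria]\label{thm:Equilibria}
Every weakly stationary drop of class $C^{1,\tau}$, $0<\tau<1$, is an SSC.
\end{thm}
\begin{proof}
\emph{Step 1: Regularity.} By difference quotients, $u(\cdot,0)$ is locally in $W^2_2$, and then so is $u$ up to $z=0$. So both equations hold in non-divergence form. Suppose that $u\in C^{k,\tau}$ with $k\ge1$. Then \eqref{eq:Stat2} is an elliptic equation for $u(\cdot,0)$ with coefficients and right-hand side in $C^{k-1,\tau}$. Schauder theory \cite[Chapters 6 and 9]{GT01} gives $u(\cdot,0)\in C^{k+1,\tau}$. Applied to the Dirichlet problem for \eqref{eq:Stat1}, it then gives $u\in C^{k+1,\tau}$. Thus $\Gamma$ is smooth up to the boundary.

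\emph{Step 2: The critical plane.} Take any horizontal direction as $e_1$. Let $\lambda_0$ be maximal such that, for all $\lambda<\lambda_0$, the mirror image of $E\cap\{x_1<\lambda\}$ in the plane $\{x_1=\lambda\}$ lies in $E$. We may assume $\lambda_0=0$ and denote reflection in $\{x_1=0\}$ by a hat. Since $E$ is the interior of its closure,
\begin{equation}\label{eq:Inclusion}
\widehat E\cap\{x_1>0\}\subseteq E .
\end{equation}
We claim that
\[
Z:=\{q\in\Gamma\cap\widehat\Gamma\mid q_1\neq0\text{ or }\nu_1(q)=0\}
\]
is not empty. By maximality there are $\lambda_k\downarrow0$ and $x^k\in E\cap\{x_1<\lambda_k\}$ whose mirror images in $\{x_1=\lambda_k\}$ lie in $\Omega\setminus E$. We may assume $x^k\to x$.

If $x_1<0$, then $\hat x\in\overline E$ by \eqref{eq:Inclusion}. As a limit of points of $\Omega\setminus E$, it lies on $\Gamma$. Also $x\in\Gamma$, since otherwise \eqref{eq:Inclusion} would put all points of $\Omega$ near $\hat x$ into $E$. So $\hat x\in Z$. If $x_1=0$, we use that the segment from $x^k$ to its mirror image leaves $E$ at a point with $\nu_1\ge0$. Hence $x\in\Gamma$ and $\nu_1(x)\ge0$. As \eqref{eq:Inclusion} excludes $\nu_1(x)>0$, we have $x\in Z$.

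\emph{Step 3: $E$ and $\widehat E$ agree near each $q\in Z$.} By symmetry let $q_1\ge0$. At an interior point the two surfaces have the same normal, and at a boundary point they have the same $\nu_D$. This follows from \eqref{eq:Inclusion} if $q_1>0$ and from $\nu_1(q)=0$ otherwise. So $\Gamma$ and $\widehat\Gamma$ are graphs of functions $u$ and $\hat u$ in a common chart. The difference $w:=u-\hat u$ vanishes at $0$ and is non-negative on the side $x_1>0$. Write the operator in \eqref{eq:Stat1} as $\mathsf a_{ij}(\nabla u)u_{ij}$. Subtracting the two equations, we get
\[
a_{ij}w_{ij}+b_iw_i=0,\qquad a_{ij}:=\tfrac12\bigl(\mathsf a_{ij}(\nabla u)+\mathsf a_{ij}(\nabla\hat u)\bigr),
\]
with bounded $b_i$. If $q\notin\pa\Gamma$, then $w\equiv0$ by the strong maximum principle when $q_1>0$ and by Hopf's lemma when $q_1=0$.

Let $q\in\pa\Gamma$ and $q_1>0$. At the origin we have $\nabla_yu=\nabla_y\hat u=0$ and $\Delta_yw\ge0$, and \eqref{eq:Stat2} gives
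\[
b\Delta_yw+\frac{u_z}{\sqrt{1+u_z^2}}-\frac{\hat u_z}{\sqrt{1+\hat u_z^2}}=0 .
\]
As $b>0$, this implies $w_z(0)\le0$. So $w\equiv0$ by Hopf's lemma.

Finally let $q\in\pa\Gamma$ and $q_1=0$. Then we can take $y_1=x_1$, and $w$ is odd in $y_1$. On $\{y_1=0\}$ we have $2u_1=w_1\ge0$, with equality at the origin. Therefore
\[
u_{1z}(0)\ge0,\qquad u_{1j}(0)=0,\qquad u_{1jj}(0)\ge0\qquad(2\le j\le n-1).
\]
On the positive $y_1$-axis, $0\le w=\frac13u_{111}(0)y_1^3+O(y_1^5)$, so $u_{111}(0)\ge0$ as well. Differentiating \eqref{eq:Stat2} with respect to $y_1$ at the origin, where $\nabla_yu=0$, gives
\[
b\sum_{j=1}^{n-1}u_{1jj}+\frac{u_{1z}}{(1+u_z^2)^{3/2}}=0 .
\]
All terms are non-negative, so $u_{1z}(0)=0$. Since $w$ is odd, all its derivatives up to order two now vanish at $0$. For $j\ne1$ the smooth coefficients $a_{1j}$ vanish on $\{y_1=0\}$, because $\mathsf a_{1j}(\nabla u)$ is odd in $u_1$. Lemma \ref{lem:Serrin} yields $w\equiv0$.

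\emph{Step 4: Conclusion.} By Step 3 the set $Z$ is open in $\Gamma$. It consists exactly of the points of $\Gamma\cap\widehat\Gamma$ where the normals agree, so it is also closed. Hence $\Gamma=\widehat\Gamma$. Each plane of symmetry contains the barycenter of $E$, so $\Gamma$ is rotationally symmetric about the vertical line through this point.

By Step 2, $E$ contains the segment between any of its points and the mirror image of that point. So $E$ meets the axis, and therefore so does $\Gamma$. Apply \eqref{eq:Div} with $Y=e_{n+1}$ to the part of $\Gamma$ between the axis and a parallel of radius $\ell$. If $\nu_\ell$ is the horizontal radial component of $\nu$, this gives $H\omega_n\ell^n=n\omega_n\ell^{n-1}\nu_\ell$. Thus the $n-1$ principal curvatures $\nu_\ell/\ell$ are equal to $H/n$, and so is the remaining one. Being totally umbilic, the drop is a spherical cap.
\end{proof}

\section{The Generalized Principle of Linearized Stability}\label{sec:GPLS}

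Let $\Gamma^*$ be an SSC and $\sigma\in\{0,1-\frac1p\}$. We work in
\[
X_0:=L_p(\Gamma^*)\times W^\sigma_p(\pa\Gamma^*),\qquad X_1:=\{(u,\varrho)\in W^2_p(\Gamma^*)\times W^{2+\sigma}_p(\pa\Gamma^*)\mid u|_{\pa\Gamma^*}=\varrho\},
\]
and we identify $(u,u|_{\pa\Gamma^*})$ with $u$. For $\sigma=1-\frac1p$ these are the spaces of \cite{AGM15}. The choice $\sigma=0$ also admits initial contact lines with unbounded curvature.

Let $\chi$ be a smooth cut-off function on $[0,\gamma]$ that vanishes near $0$ and equals $1$ near $\gamma$. The extension $(S\varrho)(\theta,\omega):=\chi(\theta)\varrho(\omega)$ maps $W^t_p(\pa\Gamma^*)$ boundedly to $W^t_p(\Gamma^*)$ for $0\le t\le2$. So $(u,\varrho)\mapsto(u-S\varrho,\varrho)$ is an automorphism of $X_0$ that takes $X_1$ onto $(W^2_p\cap\mathring W^1_p)\times W_p^{2+\sigma}$. It follows that $X_1\hookrightarrow X_0$ is dense and compact. Interpolating each factor, we find
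\[
\tX:=(X_0,X_1)_{1-\frac1p,p}=\Bigl\{\rho\in W^{2-\frac2p}_p(\Gamma^*)\Bigm|\rho|_{\pa\Gamma^*}\in W_p^{2+\sigma-\frac2p}(\pa\Gamma^*)\Bigr\}.
\]
We have $\tX\hookrightarrow C^{1,\tau}(\Gamma^*)$ with $\tau=1-(n+2)/p$. For $\sigma=1-\frac1p$ the boundary values lie in $C^{2,\tau}$.

\begin{lemma}\label{lem:Quasilinear}
There are a neighbourhood $U\subseteq\tX$ of $0$ and maps $A\in C^1(U,\mathcal B(X_1,X_0))$, $F\in C^1(U,X_0)$ such that \eqref{eq:RhoFlow} reads
\begin{equation}\label{eq:Abstract}
\pa_t\rho+A(\rho)\rho=F(\rho).
\end{equation}
\end{lemma}
\begin{proof}
The curvatures are affine in the second derivatives. With $\varrho=\rho|_{\pa\Gamma^*}$, the right-hand sides of \eqref{eq:RhoFlow} therefore have the form
\[
k_1:\nabla^2\rho+k_2\int_{\Gamma^*}k_3:\nabla^2\rho+k_4\qquad\text{and}\qquad k_5(\cdot,\varrho,\nabla_\pa\varrho):\nabla_\pa^2\varrho+g(\cdot,\rho,\nabla\rho)|_{\pa\Gamma^*}.
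\]
Here $k_1,\dots,k_4\in C^0$ depend smoothly on $\rho\in C^1$. The functions $k_5$ and $g$ are smooth, and we extend $g$ smoothly to base points in $\Gamma^*$. We put the terms with second derivatives into $-A$ and $k_4$ into $F$. For $\sigma=0$ the term $g$ goes into $F$ as well, and we are done.

For $\sigma=1-\frac1p$, the coefficient $k_5$ is a smooth map from $U$ to $C^1(\pa\Gamma^*)$, and $C^1$-functions are multipliers on $W^\sigma_p$. It remains to split $G:=g(\cdot,\rho,\nabla\rho)$. For a function $h$ and a vector field $Y$ in $L_p$, let $w=K(h,Y)$ solve the weak Neumann problem
\[
\int_{\Gamma^*}w\varphi+\nabla w\cdot\nabla\varphi=\int_{\Gamma^*}h\varphi+Y\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^\infty(\Gamma^*).
\]
By elliptic $L_p$-theory, $K$ is bounded with values in $W^1_p(\Gamma^*)$. For $\rho\in U\cap X_1$ we have $\nabla G=k_6:\nabla^2\rho+k_7$, with $k_6,k_7$ of the same type as $k_1$. Hence
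\[
G=K(G,\nabla G)=K(0,k_6:\nabla^2\rho)+K(G,k_7).
\]
Both summands have traces in $W_p^{1-1/p}(\pa\Gamma^*)$. We assign the first to $-A$ and the second to $F$.
\end{proof}

By Lemma \ref{lem:Linearization}, $A(0)-F'(0)=A_0$. Let $\mathcal E\subseteq U\cap X_1$ be the set of equilibria of \eqref{eq:Abstract}. Solutions are understood in $W^1_p(X_0)\cap L_p(X_1)$, locally in time. We will use the following result.

\begin{thm}[GPLS, {\cite[Theorem 2.1]{PSZ09}}]\label{thm:GPLS}
Let $A$ and $F$ be of class $C^1$ as above, let $A(0)$ have maximal $L_p$-regularity, and assume:\\
(a) near $0$, the set $\mathcal E$ is a finite-dimensional $C^1$-manifold in $X_1$,\\
(b) $T_0\mathcal E=\cN(A_0)$,\\
(c) $X_0=\cN(A_0)\oplus\cR(A_0)$,\\
(d) every non-zero point of the spectrum of $A_0$ has positive real part.\\
Then $0$ is stable in $\tX$. Every solution that starts sufficiently close to $0$ exists for all $t\ge0$ and converges exponentially in $\tX$ to an element of $\mathcal E$.
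\end{thm}

\section{Maximal regularity}\label{sec:MaxReg}

In \cite{AGM15} maximal regularity is taken from the general theory of \cite{DPZ08}. Since the system is triangular up to lower order terms, there is also a short direct argument, which covers both values of $\sigma$.

\begin{lemma}\label{lem:MaxReg}
The operators $A_0$ and $A(0)$ have maximal $L_p$-regularity in $X_0$ on bounded time intervals.
\end{lemma}
\begin{proof}
Any $B\in\mathcal B(\tX,X_0)$ satisfies $\|Bu\|_{X_0}\le\varepsilon\|u\|_{X_1}+C_\varepsilon\|u\|_{X_0}$ for all $\varepsilon>0$. By a Neumann series on short time intervals, adding such an operator preserves maximal regularity. As $F'(0)$ is of this kind, it suffices to treat $A_0$.

Let $\sigma=0$. We have $\int_{\Gamma^*}\Delta u=\int_{\pa\Gamma^*}\pa_\mu u$ and $\tX\hookrightarrow C^1$. So $A_0$ differs from $(-\Delta u,-b\Delta_\pa\varrho)$ by an element of $\mathcal B(\tX,X_0)$. For the latter operator we first solve the heat equation for $\varrho$ on the sphere $\pa\Gamma^*$. Then $u-S\varrho$ has to solve the heat equation on $\Gamma^*$ with zero boundary values and a right-hand side in $L_p$. Both scalar problems have maximal $L_p$-regularity, see \cite[Chapter 6]{PS16}.

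Let $\sigma=1-\frac1p$. For data in $L_p(X_0)$ and zero initial value, the first case gives a unique solution in the larger class. Its normal derivative lies in $L_p(W^\sigma_p(\pa\Gamma^*))$, and hence so does $\pa_t\varrho-b\Delta_\pa\varrho$. The heat equation on the sphere has maximal regularity in $L_p$ and $W^2_p$, and by interpolation in $W^\sigma_p$. Thus $\varrho\in W^1_p(W_p^\sigma)\cap L_p(W_p^{2+\sigma})$, as required.
\end{proof}

We record two consequences. First, $A_0$ has compact resolvent. Its spectrum therefore consists of eigenvalues, and $A_0\colon X_1\to X_0$ is Fredholm of index zero. Second, the local existence theorem \cite[Theorem 5.1.1]{PS16} provides $\varepsilon_0,t_0>0$ such that \eqref{eq:Abstract} has a unique solution on $[0,t_0]$ whenever $\|\rho(0)\|_{\tX}\le\varepsilon_0$. In particular, a maximal solution that stays in this ball is global.

\section{Application}\label{sec:Application}

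We use the weighted inner product of \cite{AGM15},
\[
\langle(u,\varrho),(w,\varsigma)\rangle:=\int_{\Gamma^*}uw+\frac1{s^2}\int_{\pa\Gamma^*}\varrho\,\varsigma ,
\]
and the symmetric form
\[
Q(u,w):=\int_{\Gamma^*}\Bigl(\nabla u\cdot\nabla w-\frac n{R^2}uw\Bigr)-\frac cr\int_{\pa\Gamma^*}uw+\frac b{s^2}\int_{\pa\Gamma^*}\Bigl(\nabla_\pa u\cdot\nabla_\pa w-\frac{n-1}{r^2}uw\Bigr).
\]
An element of $X_0$ is called \emph{mean free} if its interior component has mean value zero. All elements of $\cR(A_0)$ are mean free, and integration by parts gives
\begin{equation}\label{eq:Form}
\langle A_0u,w\rangle=Q(u,w)\qquad\text{for all }u,w\in X_1\text{ with }\overline w=0 .
\end{equation}

\begin{lemma}\label{lem:Q}
Assume \eqref{eq:Criterion}. Then $Q(u,u)\ge0$ for all mean free $u\in X_1$, with equality only if $u\in\spn\{\nu_1,\dots,\nu_n\}$.
\end{lemma}
\begin{proof}
Let $u_{\mathrm{rad}}$ be the average of $u$ over $O(n)$ and put $w:=u-u_{\mathrm{rad}}$. The function $\zeta:=\cos\theta-\bar c$ is mean free and equals $-d\neq0$ on $\pa\Gamma^*$. So we can write
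\[
u=w+u_0+\lambda\zeta,
\]
where $\lambda\in\R$ and $u_0$ is rotationally symmetric, mean free and zero on $\pa\Gamma^*$. The three summands are $Q$-orthogonal. For $w$ this follows from the $O(n)$-invariance of $Q$. Moreover $Q(\zeta,u_0)=-\int_{\Gamma^*}u_0\cL\zeta=0$, because $\cL\zeta$ is constant.

The function $w$ is of class $C^1$, vanishes at the pole and has mean zero on each parallel. We use the Poincar\'e inequality $\int_{S^{n-1}}|\nabla_\omega w|^2\ge(n-1)\int_{S^{n-1}}w^2$ on all parallels, including $\pa\Gamma^*$. We also use the identity
\[
\Bigl(w_\theta^2+\frac{n-1}{\sin^2\theta}w^2-nw^2\Bigr)\sin^{n-1}\theta=(w_\theta-w\cot\theta)^2\sin^{n-1}\theta+\pa_\theta\bigl(w^2\cos\theta\sin^{n-2}\theta\bigr).
\]
After integration, its last term cancels $-\frac cr\int_{\pa\Gamma^*}w^2$. We are left with
\[
Q(w,w)\ge R^{n-2}\int_0^\gamma\int_{S^{n-1}}(w_\theta-w\cot\theta)^2\sin^{n-1}\theta\,d\omega\,d\theta\ge0 .
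\]
If $Q(w,w)=0$, then $w=g(\omega)\sin\theta$, and equality in the Poincar\'e inequality makes $g$ linear. Hence $w\in\spn\{\nu_1,\dots,\nu_n\}$.

Extend $u_0$ by zero to the full sphere of radius $R$. The extension lies in $W^1_2$ and has mean zero, and the first non-zero eigenvalue of the sphere is $n/R^2$. So $Q(u_0,u_0)\ge0$. In the case of equality the extension is a linear function of $\nu$ that vanishes on an open set, so $u_0=0$.

Finally, $\int_{\Gamma^*}\zeta\cL\zeta=0$ and $\pa_\mu\zeta=-s^2/r$. With \eqref{eq:Young} and \eqref{eq:Phi} we obtain
\[
Q(\zeta,\zeta)=|\pa\Gamma^*|\Bigl(\frac{ds^2}{r}-\frac{cd^2}{r}-\frac{(n-1)b\,d^2}{r^2s^2}\Bigr)=\frac{|\pa\Gamma^*|\,d^2}{rs^2}\bigl(\Phi_n(\gamma)-a\bigr)>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:NormallyStable}
If \eqref{eq:Criterion} holds, then so do the assumptions (a)--(d) of Theorem \ref{thm:GPLS}.
\end{lemma}
\begin{proof}
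(a) By Theorem \ref{thm:Equilibria}, every element of $\mathcal E$ describes an SSC. By \eqref{eq:Young}, the SSCs near $\Gamma^*$ are determined by the position of their axis and their contact radius. The implicit function theorem shows that the corresponding $\rho\in X_1$ depend smoothly on these $n+1$ parameters. The partial derivatives at $\Gamma^*$ are the normal velocities $\nu_1,\dots,\nu_n$ and
\[
u_*:=\phi_r-\frac{(n-1)b}{r^2s}\,\phi_\gamma .
\]
From \eqref{eq:CapVelocities} and \eqref{eq:Young} we get
\begin{equation}\label{eq:Mean}
\overline{u_*}=\frac d{s^3}\bigl(\Phi_n(\gamma)-a\bigr)\neq0 .
\end{equation}
Since the $\nu_i$ are mean free, these $n+1$ functions are linearly independent. Thus $\mathcal E$ is a manifold near $0$, and they span $T_0\mathcal E$.

(b) Differentiating the equilibrium equation gives $T_0\mathcal E\subseteq\cN(A_0)$. Conversely, let $A_0u=0$. By \eqref{eq:Mean} we may subtract a multiple of $u_*$ and assume $\overline u=0$. Then $Q(u,u)=0$ by \eqref{eq:Form}, and Lemma \ref{lem:Q} shows $u\in T_0\mathcal E$.

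(c) Let $w=A_0u\in\cN(A_0)$. Then $w$ is mean free, and as in (b) we may assume the same of $u$. Therefore
\[
\langle w,w\rangle=\langle A_0u,w\rangle=Q(u,w)=Q(w,u)=\langle A_0w,u\rangle=0 .
\]
So $\cN(A_0)\cap\cR(A_0)=\{0\}$. As the index of $A_0$ is zero, (c) follows.

(d) Extend $Q$ and the inner product sesquilinearly. An eigenfunction $u$ with eigenvalue $\lambda\ne0$ lies in $\cR(A_0)$, so it is mean free. Then $\lambda\langle u,u\rangle=Q(u,u)\ge0$, and hence $\lambda>0$.
\end{proof}

We are now ready for the main theorem.

\begin{thm}[Sharp stability of spherical caps]\label{thm:Main}
Let $n\ge2$, $a>-1$, $b>0$, $n+2<p<\infty$ and $\sigma\in\{0,1-\frac1p\}$. Let $\Gamma^*$ be an SSC with contact angle $\gamma$. Then $\rho\equiv0$ is stable for \eqref{eq:RhoFlow} in $\tX$ if and only if $a<\Phi_n(\gamma)$. More precisely:

(i) If $a<\Phi_n(\gamma)$, there is $\delta>0$ such that every solution with $\|\rho(0)\|_{\tX}<\delta$ exists for all $t\ge0$ and converges exponentially in $\tX$. The limit is a horizontal translate of the unique stable SSC that has the volume of $\Gamma_{\rho(0)}$.

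(ii) If $a\ge\Phi_n(\gamma)$, there is $\varepsilon>0$ with the following property. Whenever $\|\rho(0)\|_{\tX}\le\varepsilon$ and $\Gamma_{\rho(0)}$ has the same volume as $\Gamma^*$ but smaller energy, the solution satisfies $\|\rho(t)\|_{\tX}>\varepsilon$ at some time $t$. Such initial values exist arbitrarily close to $0$ in every $C^k$-norm.
\end{thm}
\begin{proof}
(i) By Lemmas \ref{lem:Quasilinear}, \ref{lem:MaxReg} and \ref{lem:NormallyStable} we may apply Theorem \ref{thm:GPLS}, which gives stability and convergence. The limit is an SSC with the initial volume. For small $\delta$ it is so close to $\Gamma^*$ that it satisfies \eqref{eq:Criterion}. By Lemma \ref{lem:Reduced}(i) this determines it up to translation.

(ii) Let $M$ be the volume of $\Gamma^*$. The zeros of $\eta$ are isolated. So we can choose $\varepsilon\le\varepsilon_0$ such that every SSC $\Gamma_\rho$ with volume $M$ and $\|\rho\|_{\tX}\le\varepsilon$ is a translate of $\Gamma^*$.

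Suppose that a solution as in the statement never leaves the closed $\varepsilon$-ball. Then it is global and its energy is bounded. By \eqref{eq:Dissipation} there are times $t_k$ with $\rho(t_k)\in X_1$ and $\cD(t_k)\to0$. Along a subsequence, $\rho(t_k)$ converges weakly in $\tX$ and strongly in $C^1$ to some $\rho_\infty$ with $\|\rho_\infty\|_{\tX}\le\varepsilon$. By \eqref{eq:Minkowski} the numbers $\overline H(t_k)$ converge too. The drops $\Gamma_{\rho(t_k)}$ satisfy \eqref{eq:Stat1}--\eqref{eq:Stat2} with the constants $\overline H(t_k)$, up to errors that tend to zero in $L_2$. So $\Gamma_{\rho_\infty}$ is weakly stationary and of class $C^{1,\tau}$. By Theorem \ref{thm:Equilibria} and the choice of $\varepsilon$ it is a translate of $\Gamma^*$. This contradicts
\[
\cF(\Gamma_{\rho_\infty})\le\cF(\Gamma_{\rho(0)})<\cF(\Gamma^*).
\]
Finally, Lemma \ref{lem:Reduced}(ii) provides caps of volume $M$ and smaller energy that converge smoothly to $\Gamma^*$.
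\end{proof}

By Lemma \ref{lem:Phi}, for $-1<a\le1$ the stable SSCs are exactly those whose angle lies below a critical value that depends only on $a$ and $n$. For $a\ge\max\Phi_n$ there is no stable SSC. In $\R^3$ we have $\Phi_2=2+2c-2c^2-c^3$ and $\max\Phi_2=(2+20\sqrt{10})/27\approx2.42$.

\begin{rem}\label{rem:Comparison}
Let $n=2$.

(i) Condition \eqref{eq:AGM} holds whenever $\gamma\ge\pi/2$. But $\Phi_2(\pi/2)=2$ and $\Phi_2(3\pi/4)=1-\frac34\sqrt2<0$. So the hemispheres with $a\ge2$ and the SSC with $a=0$, $\gamma=3\pi/4$ are counterexamples to \cite[Theorem 5.14]{AGM15}. The threshold for the unit hemisphere, where $b=a$, is easily checked by hand. The cap of the same volume and height $1+\varepsilon$ has contact radius $1-\varepsilon+O(\varepsilon^3)$ and energy $\pi(2+a)+\pi(2-a)\varepsilon^2+O(\varepsilon^3)$.

(ii) The proof of (d) in \cite{AGM15} varies the parameters and argues that an eigenvalue passing through $0$ would enlarge $\cN(A_0)$. This requires $0$ to remain semi-simple. The projection used there to prove semi-simplicity divides by the integral of the rotationally symmetric element of $\cN(A_0)$. The formula in \eqref{eq:Mean} shows that this integral vanishes precisely at the threshold.

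(iii) The terms containing $b$ in \cite[(2.15)]{AGM15} carry a factor $\sin\alpha^*$ that is absent from \eqref{eq:A0}. Our form is confirmed by inserting the tangent $u_*$ to the family of SSCs. The boundary component of $A_0$ sends $\phi_r$ to $-bs/r^2$ and $\phi_\gamma$ to $-s^2$, and hence $u_*$ to $0$. For hemispheres the two formulas agree.
\end{rem}

\section{Large Perturbations}\label{sec:Large}

From now on let $-1<a\le1$, and let $M$ and $r_-\le r_+$ be as in Lemma \ref{lem:Reduced}(iii). We use the unstable cap $C_{r_-}$ as an energy barrier, in the spirit of the potential well method of Payne and Sattinger \cite{PS75}. For any drop we define $r=r(\Gamma)$ by $|D|=\omega_nr^n$. The following consequence of symmetrization compares it with a cap, cf.\ \cite{NR09}.

\begin{lemma}\label{lem:Iso}
Every drop of volume $M$ satisfies $|\Gamma|\ge|C_r|$ and
\[
\cF(\Gamma)\ge f(r)+b\bigl(|\pa D|-n\omega_nr^{n-1}\bigr)\ge f(r).
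\]
\end{lemma}
\begin{proof}
A cap with contact angle $\gamma_0$ minimizes $|\Gamma|-|D|\cos\gamma_0$ among all drops of its volume, see \cite{Gon76} or \cite[Theorem 19.21]{Mag12}. We apply this to $C_r$, which wets the same area as $\Gamma$. The last inequality is the isoperimetric inequality for $D$.
\end{proof}

For $n=2$ we show next that the flow cannot slow down on the small side of the barrier.

\begin{lemma}\label{lem:Gap}
Let $n=2$. There is $c_0=c_0(a,b,M)>0$ with the following property. Let $\Gamma$ be a drop of volume $M$ such that $\Gamma$ and $\pa\Gamma$ are of class $W^2_p$ and $\pa\Gamma$ is connected. If $r=r(\Gamma)<r_-$ and $\cF(\Gamma)\le f(r_-)$, then
\[
\cD\ge c_0\min\{1,\eta(r)^2\}.
\]
\end{lemma}
\begin{proof}
Constants $C$ depend only on $a,b,M$, and we may assume that $\cD$ is small. We write $L:=|\pa D|=2\pi(r+\delta)$ with $\delta\ge0$. The hypotheses give $|\Gamma|+bL\le f(r_-)+\pi r_-^2$. The letters $s$ and $c$ refer to the angle $\gamma_M(r)$, whereas $\gamma$ is the variable contact angle of $\Gamma$.

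\emph{Step 1: A diameter bound.} We place the origin on $\pa\Gamma$, so that $|x|\le L$ there. If $y\in\Gamma$ and $B_\ell(y)\cap\pa\Gamma=\emptyset$, the monotonicity formula of Simon \cite[Section 1]{Sim93} gives
\[
1\le C\Bigl(\ell^{-2}|\Gamma\cap B_\ell(y)|+\int_{\Gamma\cap B_\ell(y)}H^2\Bigr).
\]
Let $\ell:=(1+|\overline H|)^{-1}$. As $\Gamma$ is connected, we can choose $y_j\in\Gamma$ with $|y_j|=L+2j\ell$ for $1\le j\le N$, where $N\ge0$ is maximal. The balls $B_\ell(y_j)$ are disjoint, and $\int_\Gamma H^2\le\overline H^2|\Gamma|+\cD$. Summation gives $N\le C\ell^{-2}$. Hence
\[
\sup_\Gamma|x|\le L+2(N+1)\ell\le C(1+|\overline H|).
\]
Now \eqref{eq:Minkowski} yields $|\overline H|\le C+C(1+|\overline H|)\sqrt{\cD}$. For small $\cD$ we conclude that $|\overline H|\le C$ and $\sup_\Gamma|x|\le C$.

\emph{Step 2: The balance of forces.} On the cap $C_r$, formula \eqref{eq:Div} with $Y=x$ reads $2|C_r|=6Ms/r+2\pi r^2c$. So \eqref{eq:Minkowski}, Step 1 and Lemma \ref{lem:Iso} give
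\[
3M\overline H\ge2|C_r|-2\pi ar^2+2\pi br-C\sqrt\cD=\frac{6Ms}r+2\pi r\eta(r)-C\sqrt\cD .
\]
Since $\eta(r)>0$, it follows from \eqref{eq:Balance} that $\int_{\pa\Gamma}\sin\gamma\ge2\pi rs-C\sqrt\cD$. As $\pa D$ is a simple closed curve, $\int_{\pa D}\varkappa=2\pi$. Thus $\int_{\pa\Gamma}\cos\gamma$ differs from $aL-2\pi b$ by at most $C\sqrt\cD$. We integrate $1\ge s\sin\gamma+c\cos\gamma$ over $\pa\Gamma$ and obtain
\[
r+\delta\ge rs^2+c\,(ar+a\delta-b)-C\sqrt\cD .
\]
With $ar-b=rc-\eta(r)$ this becomes
\begin{equation}\label{eq:Key}
-c\,\eta(r)\le(1-ac)\,\delta+C\sqrt\cD .
\end{equation}

\emph{Step 3: Absorbing the excess length $\delta$.} Put $\beta:=1+a\in(0,2]$, $h(r):=1+\cos\gamma_M(r)$ and $h_-:=h(r_-)$. The inequality $\eta'(r_-)\le0$ means $h_-(3+h_--h_-^2)\le\beta$. For $1\le h<2$ we have $h(3+h-h^2)-2=(2-h)(h^2+h-1)>0$. Hence $h_-<1$, and then $h_-\le\beta/3\le2/3$. In particular $b=r_-(\beta-h_-)\ge\frac23\beta r_-$.

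From $rh'=ms^2=h(1+h)(2-h)$ we get
\[
r^2h''=rh'\,(1-h)(1+3h)\ge0\qquad\text{on }(0,r_-].
\]
So $h$ is increasing and convex there, with $h(0+)=0$, and $\eta=b-\beta r+rh$ is convex as well. Let $\xi:=r/r_-$. Lemma \ref{lem:Iso}, the relation $f'=2\pi\eta$ and $\eta(r_-)=0$ give
\[
b\delta\le\int_r^{r_-}\eta\le\frac{r_--r}2\,\eta(r),\qquad\text{and so}\qquad\delta\le\frac{3(1-\xi)}{4\beta}\,\eta(r).
\]
Since $1-h\ge\frac13$, we also have $h\le\xi h_-\le\xi\beta(1-h)$. Therefore
\[
0\le1-ac=\beta(1-h)+h\le\beta(1-h)(1+\xi).
\]
Together these bounds show $(1-ac)\delta\le\frac34(1-h)\eta(r)$. As $-c=1-h\ge\frac13$, inequality \eqref{eq:Key} gives $\frac1{12}\eta(r)\le C\sqrt\cD$.
\end{proof}

We call a solution \emph{non-degenerate} if it exists for all $t\ge0$ and every sequence $\Gamma(t_k)$ with $t_k\to\infty$ has a subsequence that, after horizontal translations, converges in $C^2$ to a drop.

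\begin{thm}[Drops below the barrier]\label{thm:Large}
Let $-1<a\le1$ and let $\Gamma(t)$, $0\le t<T$, be a solution of volume $M$ with $\cF(\Gamma(0))<\cF(C_{r_-})$. Then $r(\Gamma(t))-r_-$ never vanishes, and the following holds.

(i) If $r(\Gamma(0))>r_-$ and the solution is non-degenerate, then it converges exponentially in $C^1$ to a horizontal translate of $C_{r_+}$.

(ii) If $r(\Gamma(0))<r_-$, $n=2$ and $\pa\Gamma(0)$ is connected, then $T<\infty$.

In particular, for $n=2$ and $-1<a\le1$, every unstable SSC is a smooth limit of initial drops for which no global solution exists.
\end{thm}
\begin{proof}
Write $r(t):=r(\Gamma(t))$. By Lemma \ref{lem:Iso} and \eqref{eq:Dissipation} we have $f(r(t))\le\cF(\Gamma(0))<f(r_-)$. So the continuous function $r(t)$ keeps a positive distance from $r_-$.

(i) By Lemma \ref{lem:Reduced}(iii) the energy is bounded from below by $f(r_+)$. Hence $\cD(t_k)\to0$ for some $t_k\to\infty$. After translations, a subsequence of $\Gamma(t_k)$ converges in $C^2$ to a stationary drop. By Theorem \ref{thm:Equilibria} this is an SSC. It has volume $M$ and energy below $f(r_-)$, so $r_-<r_+$ and it is a translate of $C_{r_+}$. This cap satisfies \eqref{eq:Criterion}. For large $k$ we can therefore apply Theorem \ref{thm:Main}(i) with $\sigma=0$ and initial time $t_k$.

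(ii) There is $r_1<r_-$ with $r(t)\le r_1$, so $\eta(r(t))\ge\eta(r_1)>0$. The contact line remains connected. By Lemma \ref{lem:Gap}, $\cD$ is bounded from below by a positive constant for almost every $t$. Since $\cF\ge-\pi r_-^2$, identity \eqref{eq:Dissipation} forces $T<\infty$.

Finally, by Theorem \ref{thm:Main} and Lemma \ref{lem:Reduced}(iii), an unstable SSC is a translate of the cap $C_{r_-}$ for its volume. As $f$ increases strictly on $(0,r_-]$, part (ii) applies to all the caps $C_r$ with $r<r_-$.
\end{proof}

We do not prove that the solutions in (i) are always non-degenerate, and (ii) does not identify the singularity. One expects that nearly spherical drops detach from the wall.

\end{document}
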